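\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\def\phantomsubsection#1{\vspace{2mm}\noindent{\bf #1.}}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\sF}{\mathscr F}
\newcommand{\tF}{\widetilde{\mathscr F}}
\newcommand{\tV}{\widetilde{\mathcal V}}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\down}{{\vee}}
\newcommand{\up}{{\wedge}}
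\newcommand{\cross}{{\times}}
\newcommand{\nought}{{\circ}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ori}{\operatorname{Or}}
\newcommand{\sur}{\operatorname{sur}}

\begin{document}

\title[Khovanov's diagram algebra and $GL(m|n)$]{Khovanov's diagram algebra
and the general linear supergroup: a proof by deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brundan and Stroppel identifying
blocks of the general linear supergroup with a limiting version of
Khovanov's diagram algebra. Both sides lift to orders over a power series
ring, and two elementary conditions determine such an order uniquely.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{BS4}, Brundan and Stroppel showed that the finite dimensional
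representations of the supergroup $GL(m|n)$ are described by an infinite
version of Khovanov's diagram algebra from \cite{K1}. The purpose of this
article is to deduce their theorem directly from the definitions of the two
sides and the classical description of the centre of
$U(\mathfrak{gl}(m|n))$.

To state the theorem we need some notation, which follows \cite{BS4}.
Let $\F$ be an algebraically closed field of characteristic zero, let
$m,n\geq 0$, and let $G=GL(m|n)$, with Lie superalgebra $\mg$, diagonal
subalgebra $\mh$ and natural module $V$. The weight lattice
$X(T)=\bigoplus_{s=1}^{m+n}\Z\eps_s$ carries the form for which the
$\eps_s$ are orthogonal, with $(\eps_s,\eps_s)=1$ for $s\leq m$ and
$(\eps_s,\eps_s)=-1$ for $s>m$. A finite dimensional $G$-module is the same
as a finite dimensional $\mg$-supermodule $M$ that is the sum of its weight
spaces $M_\nu$ for $\nu\in X(T)$. Let $\sF=\sF(m|n)$ be the category, with
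even morphisms, of those $M$ in which each $M_\nu$ has parity
$\bar\nu:=(\nu,\eps_{m+1}+\cdots+\eps_{m+n}) \bmod 2$. Every finite
dimensional $G$-module is the sum of an object of $\sF$ and the parity
shift of another.

Put $\rho:=\sum_{s=1}^m(1-s)\eps_s+\sum_{s=1}^n(m-s)\eps_{m+s}$. A weight
$\la\in X(T)$ is {\em dominant} if the integers $(\la+\rho,\eps_s)$
decrease strictly for $s\leq m$ and increase strictly for $s>m$. It is then
determined by the sets
$$
A(\la):=\{(\la+\rho,\eps_s)\mid s\leq m\},\qquad
B(\la):=\{(\la+\rho,\eps_s)\mid s>m\}.
$$
We draw $\la$ on a number line, labelling the vertex $i\in\Z$ by $\down$,
$\cross$, $\nought$ or $\up$ according as $i$ lies in both sets, in
$A(\la)$ only, in $B(\la)$ only, or in neither. Let $\La=\La(m|n)$ be the
set of dominant weights. For $\la\in\La$, we have in $\sF$ the irreducible
module $\cL(\la)$ of highest weight $\la$, the Kac module $\cV(\la)$, and
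the projective cover $\cP(\la)$ of $\cL(\la)$. The same set indexes the
irreducible modules $L(\la)$, cell modules $V(\la)$ and projective
indecomposable modules $P(\la)$ of the diagram algebra $K=K(m|n)$ from
\cite{BS1}, whose definition is recalled at the end of this introduction.

\begin{Theorem}[{\cite[Theorem 1.1]{BS4}}]\label{main}
The category $\sF(m|n)$ is equivalent to the category of finite dimensional
left $K(m|n)$-modules. The equivalence $\mathbb E$ can be chosen so that
$\mathbb E\cL(\la)\cong L(\la)$, $\mathbb E\cV(\la)\cong V(\la)$ and
$\mathbb E\cP(\la)\cong P(\la)$ for all $\la\in\La(m|n)$.
\end{Theorem}

The idea of the proof is to deform both sides over $\cO=\F[[t]]$. Once $t$
is inverted, a deformed projective module becomes a multiplicity-free sum
of Kac modules. A homomorphism between two of them is then a function on a
finite set of weights, and composition is multiplication of functions. We
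call a system of such functions an {\em arc order} if it has the expected
endomorphism rings and certain products are not divisible by $t^2$.
Theorem~\ref{unique} shows that each block has only one arc order, up to
rescaling. It remains to check the two conditions on each side
(Theorems~\ref{diagram} and \ref{super}). For the supergroup, this does not
require writing down any homomorphism between different projectives, or
verifying any relation among such homomorphisms.

\phantomsubsection{Earlier proofs}
The proof in \cite{BS4} goes through a super Schur-Weyl duality for
cyclotomic Hecke algebras of level two. It uses the isomorphism from
\cite{BK} between these and Khovanov-Lauda-Rouquier algebras, the
diagrammatic description of the latter from \cite{BS2,BS3}, and a direct
limit of Morita equivalences. A second route is the uniqueness of tensor
product categorifications, due to Losev and Webster \cite{LW} and extended
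to the super setting in \cite{BLW}. Hirota \cite{H} gives a recent account
of it in level two, with a simpler passage to the limit. That route takes
as input the theorem of \cite{LW} and the Khovanov-Lauda-Rouquier action on
the diagram side from \cite{BS3}.

None of these results is used below. Nor do we assume the multiplicity
formula of \cite{B} or the highest weight structure of $\sF$. Beyond
textbook facts and the description of $K$ and its modules given below, we
quote only the existence of the central elements (\ref{hc}). On the other
hand, we do not recover the Schur-Weyl duality of \cite{BS4} or its
supplementary identification of projective functors.

\phantomsubsection{Origins of the method}
Computing endomorphism rings from the centre by deforming to a semisimple
situation goes back to Soergel \cite{So}; see also \cite{St}. The
introduction of \cite{BS4} suggests using it to show that
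$\End_G(\cP(\la))$ is commutative. Deformed Kac modules were studied by Su
and Zhang \cite{SZ}, and the power $t^r$ in Lemma~\ref{endo} corresponds to
the length of their Jantzen filtration. We build projectives by
translation from typical ones as in \cite{B,BS4}. Lemma~\ref{centre} has a
counterpart for walled Brauer algebras in \cite{H}.

On the diagram side we use Lee's deformation \cite{L}, in the form of
two-colourings as in \cite{BM}. Section~\ref{scomb} adapts combinatorics
from Khovanov's calculation of the centre of his algebra \cite[\S3]{K2},
with his products of spheres replaced by finite sets of fixed points;
cf.\ \cite{SW}. Determining an order with decomposition numbers $0$ and $1$
inside its semisimple hull is a method from the theory of $p$-adic group
rings \cite{P,E}. The new ingredient here is Theorem~\ref{unique}.

\phantomsubsection{The diagram algebra}
We end the introduction by recalling $K$; see \cite[\S\S4--6]{BS1} and
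\cite[\S1]{BS4}. A {\em block} $\Ga\subseteq\La$ consists of all weights
with $\cross$'s and $\nought$'s in given positions. Its {\em defect} $r$ is
the number of $\down$'s in any of its weights. In the {\em Bruhat order},
a weight increases when a $\down$ is exchanged with an $\up$ to its right.

For $a\in\Ga$, the cup diagram $\underline a$ is obtained by reading
$\down$ and $\up$ as opening and closing brackets, joining each matched
pair by a cup below the line, and attaching a downward ray to each
unmatched $\up$. This is a bijection from $\Ga$ to the set of crossingless
diagrams of $r$ cups and infinitely many rays on the vertices not labelled
$\cross$ or $\nought$. Let $\overline a$ be the mirror image of
$\underline a$ above the line. Write $Q_a$ for the set of $\mu\in\Ga$ that
{\em orient} $\underline a$, meaning that the ends of each cup have
opposite labels and all rays are labelled $\up$. This set has $2^r$
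elements, of which $a$ is the least. Put $Q_{ab}:=Q_a\cap Q_b$.

We have $K=\bigoplus_\Ga K_\Ga$, where $K_\Ga$ has a basis of oriented
circle diagrams $(\underline a\mu\overline b)$ for $a,b\in\Ga$ and
$\mu\in Q_{ab}$. The product
$(\underline a\mu\overline b)(\underline{b'}\nu\overline c)$ is zero if
$b\neq b'$. If $b=b'$, draw the second diagram above the first and join the
rays in the middle. Then perform $r$ {\em surgeries}, and finally identify
the two number lines. A surgery takes a mirror image cap and cup in the
middle that can be connected without crossing the diagram, and replaces
them by two vertical segments. Writing $1$, $x$ and $y$ for an
anti-clockwise circle, a clockwise circle and a line, the components
involved are reoriented by the rules
\begin{equation}\label{rules}
\begin{gathered}
1\otimes 1\mapsto 1,\quad 1\otimes x\mapsto x,\quad x\otimes x\mapsto 0,
\quad 1\otimes y\mapsto y,\quad x\otimes y\mapsto 0,\\
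1\mapsto 1\otimes x+x\otimes 1,\quad x\mapsto x\otimes x,\quad
y\mapsto x\otimes y,\qquad y\otimes y\mapsto 0.
\end{gathered}
\end{equation}
The elements $e_a:=(\underline a a\overline a)$ are orthogonal idempotents,
and $K$-modules $M$ are required to satisfy $M=\bigoplus_a e_aM$. The
module $P(\la)$ is $Ke_\la$, and $L(\la)$ is its irreducible head. The cell
module $V(\la)$ is the quotient of $P(\la)$ by the span of the vectors
$(\underline a\mu\overline\la)$ with $\mu\neq\la$; see
\cite[Theorem 5.1]{BS1}. Thus
\begin{equation}\label{cell}
\dim e_aV(\la)=\begin{cases}1&\text{if $\la\in Q_a$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\section{Combinatorics of cup diagrams}\label{scomb}

In this section we view the sets $Q_a$ as cubes and describe how they meet.
Until the end of Section~\ref{sdiag}, we fix a block $\Ga$ of defect $r$
and ignore all vertices labelled $\cross$ or $\nought$. Let
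$\cO:=\F[[t]]$ and $\KK:=\F((t))$. Functions on subsets of $\Ga$ are
extended by zero and multiplied pointwise.

\phantomsubsection{Cubes and their functions}
Attach alternating signs $\sigma_i=\pm1$ to the vertices, and define
$x_i:\Ga\to\cO$ by
$$
x_i(\mu):=\begin{cases}
\sigma_it&\text{if $\mu$ has $\down$ at vertex $i$,}\\
-\sigma_it&\text{if $\mu$ has $\up$ at vertex $i$.}\end{cases}
$$
The ends of a cup have an even number of vertices between them, so they
have opposite signs. The same holds for two consecutive rays. Hence $Q_a$
is defined by the equations
\begin{equation}\label{eqs}
x_i=x_k\ \text{ for each cup $(i,k)$ of $\underline a$},\qquad
x_l=-\sigma_lt\ \text{ for each ray $l$ of $\underline a$}.
\end{equation}
So an orientation of $\underline a\overline b$ assigns a {\em value}
$\pm t$ to each component, freely on circles and in a prescribed way on
lines. If $Q_{ab}\neq\varnothing$ and there are $c$ circles, then $Q_{ab}$
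is a {\em cube} $\{\pm t\}^c$ on which each $x_i$ is either a coordinate or
a constant. In that case we put $d(a,b):=r-c$, so that
$|Q_{ab}|=2^{r-d(a,b)}$. Otherwise we put $d(a,b):=\infty$. Note that
$d(a,b)=0$ only if $a=b$.

For a finite non-empty set $X\subseteq\Ga$, let $Z(X)$ be the $\cO$-algebra
of functions on $X$ generated by the $x_i$. For a cube with coordinates
$y_1,\dots,y_c$, this is $\cO[y_1,\dots,y_c]/(y_s^2-t^2)$. Since
$x_i^2=t^2$, the ring $Z(X)$ is local: an element is a unit as soon as one
of its values lies in $\cO^\times$.

\begin{Lemma}\label{support}
Suppose that $Q_{ab}\neq\varnothing$. There is a function
$\delta_{ab}:Q_{ab}\to\{\pm(2t)^{d(a,b)}\}$ such that the elements of
$Z(Q_a)$ vanishing outside $Q_{ab}$ are exactly those of
$\delta_{ab}Z(Q_{ab})$.
\end{Lemma}

\begin{proof}
Impose the equations of $Q_b$ on $Q_a$ one at a time, skipping redundant
ones. Each of the resulting $d(a,b)$ steps passes from a cube $X$ to a cube
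$Y=\{y=y'\}$, where $y$ is a coordinate and $y'$ is another coordinate or a
constant $\pm t$. An element of $Z(X)$ can be written as $u+(y+y')v$, with
$u$ and $v$ polynomials in the coordinates other than $y$. It vanishes on
$X\setminus Y=\{y=-y'\}$ if and only if $u$ is the zero function. So the
elements of $Z(X)$ supported on $Y$ are those of $2yZ(Y)$. Take
$\delta_{ab}$ to be the product of the factors $2y$ from all the steps.
\end{proof}

\phantomsubsection{Neighbours}
Let $C=(i,k)$ be a cup of $\underline a$, with $i<k$. Let $l$ be the first
vertex to the right of $k$ that is not on a cup lying wholly to the right
of $k$. Either $l$ is the right end of the smallest cup $(j,l)$ enclosing
$C$, or no cup encloses $C$ and $l$ carries a ray. We call this cup or ray
the {\em parent} of $C$.

Let $a^C>a$ be the weight obtained by exchanging the labels at $i$ and $k$.
Its cup diagram is obtained from $\underline a$ by replacing $C$ and its
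parent by the cups $(j,i)$ and $(k,l)$ in the first case, and by a ray at
$i$ and the cup $(k,l)$ in the second. As $\sigma_i=\sigma_l$, the
equations (\ref{eqs}) give in both cases that
\begin{equation}\label{wall}
H_C:=Q_a\cap Q_{a^C}=\{\mu\in Q_a\mid x_k=x_l\}
=\{\mu\in Q_{a^C}\mid x_i=x_k\}.
\end{equation}
Thus $H_C$ is the half of $Q_a$ on which $C$ has the same value as its
parent, and $d(a,a^C)=1$. By choosing the values of the cups from the
outside inwards, we see that
\begin{equation}\label{indep}
\mu\mapsto\{C\mid\mu\in H_C\}
\text{ is a bijection from $Q_a$ to the sets of cups of $\underline a$.}
\end{equation}

We say that $b$ is {\em between} $a$ and $c$ if
$\varnothing\neq Q_{ac}\subseteq Q_b$ and $d(a,b)+d(b,c)=d(a,c)$. The next
lemma is a version of \cite[Lemma 1]{K2} for diagrams with rays.

\begin{Lemma}\label{step}
Suppose that $a\neq b$ and $Q_{ab}\neq\varnothing$. After interchanging $a$
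and $b$ if necessary, there is a cup $C$ of $\underline a$ such that $a^C$
is between $a$ and $b$, and every end of a cup of $\underline{a^C}$ is an
end of a cup of $\underline a$ or of $\underline b$.
\end{Lemma}

\begin{proof}
Let $k$ be the rightmost vertex at which $a$ and $b$ differ, say with $\up$
in $a$ and $\down$ in $b$. The cups lying wholly to the right of $k$ are
the same in $\underline a$ and $\underline b$. If $l$ is the first vertex
after $k$ that is on none of them, then $(k,l)$ is a cup of $\underline b$.
If $k$ carried a ray in $\underline a$ then so would $l$, forcing
$Q_{ab}=\varnothing$. So $\underline a$ has a cup $C=(i,k)$, and $(k,l)$ is
a cup of $\underline{a^C}$. This gives the assertion about ends of cups.

As $x_k=x_l$ on $Q_b$, we get from (\ref{wall}) that
$$
Q_{ab}=H_C\cap Q_b=\{\mu\in Q_{a^Cb}\mid x_i=x_k\}.
$$
The vertices $k$ and $l$ form a circle by themselves in
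$\underline{a^C}\,\overline b$, so the equation $x_i=x_k$ holds on exactly
half of $Q_{a^Cb}$. Hence $d(a^C,b)=d(a,b)-1$.
\end{proof}

\begin{Corollary}\label{nbrs}
The following hold for $a,b\in\Ga$.
\begin{itemize}
\item[\rm(i)] If $d(a,b)=1$ then $b=a^C$ or $a=b^C$ for some cup $C$.
\item[\rm(ii)] If $C\neq D$ are cups of $\underline a$, then
$Q_{a^Ca^D}=H_C\cap H_D$ and $a$ is between $a^C$ and $a^D$.
\end{itemize}
\end{Corollary}

\begin{proof}
Part (i) is immediate from the lemma. For (ii), the set $Q_{a^Ca^D}$
contains $H_C\cap H_D$, which has $2^{r-2}$ elements by (\ref{indep}). So
it suffices to show that $d(a^C,a^D)\geq2$. The product of the signs of the
vertices labelled $\down$ is negated by each move $a\mapsto a^C$. It is
therefore the same for the distinct weights $a^C$ and $a^D$, and (i) shows
that $d(a^C,a^D)\neq1$.
\end{proof}

\section{Arc orders and the uniqueness theorem}\label{sorders}

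An {\em arc order} for $\Ga$ is a family $R=(R_{ab})_{a,b\in\Ga}$, where
$R_{ab}$ is an $\cO$-module of functions $Q_{ab}\to\KK$, such that
$R_{ab}R_{bc}\subseteq R_{ac}$ for all $a,b,c$ and the following hold.
\begin{itemize}
\item[(A1)] $R_{aa}=Z(Q_a)$ for all $a$.
\item[(A2)] If $d(a,b)=1$, there are $f\in R_{ab}$ and $g\in R_{ba}$ such
that some value of $fg$ does not lie in $t^2\cO$.
\end{itemize}
Its {\em reduction} is the $\F$-algebra
$\overline R:=\bigoplus_{a,b}R_{ab}/tR_{ab}$ under matrix multiplication,
with idempotents $e_a$ given by $1\in R_{aa}$.

To {\em rescale $R$ at $a$} by a function $\eta:Q_a\to\KK^\times$ means to
replace $R_{ab}$ by $\eta R_{ab}$ and $R_{ba}$ by $\eta^{-1}R_{ba}$ for all
$b\neq a$. The result is another arc order. Our goal in this section is to
show that all arc orders arise from any one of them by rescaling.

\phantomsubsection{Generators}
First we determine each $R_{ab}$ up to multiplication by a function.

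\begin{Lemma}\label{cyclic}
Let $R$ be an arc order.
\begin{itemize}
\item[\rm(i)] If $Q_{ab}\neq\varnothing$, there is
$f:Q_{ab}\to\KK^\times$ such that $R_{ab}=fZ(Q_{ab})$ and
$R_{ba}=f^{-1}\delta_{ab}Z(Q_{ab})$. In particular $R_{ab}$ determines
$R_{ba}$.
\item[\rm(ii)] If $b$ is between $a$ and $c$, then $R_{ab}R_{bc}=R_{ac}$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (A1) and Lemma~\ref{support}, $R_{ab}$ is a $Z(Q_{ab})$-module and
$R_{ab}R_{ba}\subseteq\delta_{ab}Z(Q_{ab})$. Call
$(f,g)\in R_{ab}\times R_{ba}$ a {\em good pair} if some value of $fg$ has
$t$-adic valuation $d(a,b)$. Then $fg\in\delta_{ab}Z(Q_{ab})^\times$, so
all its values on $Q_{ab}$ have this valuation. For any $h\in R_{ab}$ we
get $hg\in fgZ(Q_{ab})$, hence $h\in fZ(Q_{ab})$. So $f$ generates
$R_{ab}$, and likewise $g$ generates $R_{ba}$.

Suppose that $b$ is between $a$ and $c$, and that $(f,g)$ and $(f',g')$ are
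good pairs for $(a,b)$ and $(b,c)$. Evaluating at a point of $Q_{ac}$ shows
that $(ff',g'g)$ is a good pair for $(a,c)$. Both parts therefore follow
once we know that good pairs exist whenever $d(a,b)<\infty$. For
$d(a,b)\leq1$ this holds by (A1) and (A2), and the general case follows by
induction using Lemma~\ref{step}.
\end{proof}

\phantomsubsection{Adding one weight}
Let $R$ and $R'$ be arc orders. They {\em agree on} $S\subseteq\Ga$ if
$R_{ab}=R'_{ab}$ for all $a,b\in S$. For a finite interval $I$ of vertices,
let $\Ga_I$ be the finite set of all $a\in\Ga$ whose cups have their ends
in $I$. A subset $S\subseteq\Ga_I$ is {\em upper} if it contains every
element of $\Ga_I$ that is greater than an element of $S$. The successive
corrections in the next proof imitate Moore's argument that simplicial
groups satisfy the Kan condition.

\begin{Lemma}\label{extend}
Suppose that $S$ and $S\sqcup\{a\}$ are upper subsets of $\Ga_I$, and that
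$R$ and $R'$ agree on $S$. Then $R$ can be rescaled at $a$ so that they
agree on $S\sqcup\{a\}$.
\end{Lemma}

\begin{proof}
No element of $S$ is less than $a$. So by Corollary~\ref{nbrs}(i), the
weights $b\in S$ with $d(a,b)=1$ have the form $a^C$. List the cups $C$
that occur so that each one precedes those it encloses. We will arrange
that $R_{aa^C}=R'_{aa^C}$ for each $C$ in turn.

Suppose this has been done for the cups preceding $C$, and put $b:=a^C$.
By Lemma~\ref{cyclic}(i), we have $R'_{ab}=uR_{ab}$ for some
$u:H_C\to\KK^\times$. Let $D$ precede $C$ and put $c:=a^D$. Since
$b,c\in S$, Corollary~\ref{nbrs}(ii) and Lemma~\ref{cyclic}(ii) give
$$
R_{cb}=R'_{cb}=R'_{ca}R'_{ab}=uR_{ca}R_{ab}=uR_{cb}.
$$
By Lemma~\ref{cyclic}(i) again, this means that the restriction of $u$ to
$Q_{cb}=H_C\cap H_D$ is a unit of $Z(H_C\cap H_D)$.

Let $p:Q_a\to H_C$ be the retraction that gives $C$ the value of its parent
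and leaves the values of the other cups alone. Put $\eta:=u\circ p$. If $D$
precedes $C$, then $C$ is neither $D$ nor the parent of $D$, so $p$ maps
$H_D$ to $H_C\cap H_D$. Each $x_i\circ p$ is the restriction of some $x_j$,
so composition with $p$ is a ring homomorphism $Z(H_C\cap H_D)\to Z(H_D)$.
Hence $\eta$ restricts to a unit of $Z(H_D)$. Rescaling at $a$ by $\eta$
therefore leaves each $R_{aa^D}$ unchanged, and it replaces $R_{ab}$ by
$uR_{ab}=R'_{ab}$, as required.

At the end of this process, $R_{bc}=R'_{bc}$ for all
$b,c\in S\sqcup\{a\}$ with $d(b,c)\leq1$. If $2\leq d(b,c)<\infty$, the
weight between $b$ and $c$ supplied by Lemma~\ref{step} lies in $\Ga_I$ and
is greater than one of them, so it lies in $S\sqcup\{a\}$. We conclude by
Lemma~\ref{cyclic}(ii) and induction on $d(b,c)$.
\end{proof}

\begin{Theorem}[Uniqueness]\label{unique}
For any two arc orders $R$ and $R'$, there are functions
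$\eta_a:Q_a\to\KK^\times$ such that $R'_{ab}=\eta_a\eta_b^{-1}R_{ab}$ for
all $a,b\in\Ga$. Hence there is an algebra isomorphism
$\overline R\cong\overline{R'}$ sending each $e_a$ to $e_a$.
\end{Theorem}

\begin{proof}
Suppose that $R$ and $R'$ agree on $\Ga_I$, and let $I'$ be obtained by
adding one vertex to $I$ on the left. Then $\Ga_I$ consists of the weights
in $\Ga_{I'}$ with $\up$ at the new vertex, so it is upper in $\Ga_{I'}$.
Adjoin the other weights of $\Ga_{I'}$ one at a time, larger ones first. By
Lemma~\ref{extend}, we obtain agreement on $\Ga_{I'}$ after rescaling only
at weights in $\Ga_{I'}\setminus\Ga_I$.

The same conclusion holds if the vertex is added on the right. Indeed, the
definitions of arc order, rescaling and $\Ga_I$ involve the index $a$ only
through its cup diagram, and make no use of the Bruhat order. Reflection in
a vertical axis takes cup diagrams to cup diagrams, their orientations to
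orientations, and the functions $x_i$ to such functions up to sign. So it
takes arc orders to arc orders for the reflected block, to which the
previous paragraph applies.

Now start from $I=\varnothing$, where agreement is trivial, and add
vertices alternately on the left and on the right. The sets $\Ga_I$ exhaust
$\Ga$, and each weight is rescaled at only one stage. This gives the
functions $\eta_a$, and $f\mapsto\eta_a\eta_b^{-1}f$ induces the
isomorphism.
\end{proof}

\section{Deformation: the diagram side}\label{sdiag}

Next we show that $K_\Ga$ is the reduction of an arc order. Following
\cite{L}, we replace the relation $x^2=0$ behind (\ref{rules}) by
$x^2=t^2$.

\phantomsubsection{Surgery on functions}
Fix $a,b,c\in\Ga$. Let $D$ be any of the unlabelled diagrams that occur in
multiplying $e_aKe_b$ by $e_bKe_c$. It has two number lines, and we write
$x_i$ and $x_i'$ for the functions from Section~\ref{scomb} on the lower
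and the upper one. As before, the set $\Ori(D)\subseteq\Ga\times\Ga$ of its
orientations is either empty or a cube with one coordinate for each circle.
Let $Z(D)$ be the $\cO$-algebra of functions on $\Ori(D)$ generated by the
$x_i$ and $x_i'$.

We identify $Z(D)/tZ(D)$ with the vector space spanned by the orientations
of $D$ as follows: the product of the coordinates of a set of circles
corresponds to the orientation in which exactly those circles are
clockwise. (So basis vectors correspond to monomials, not to characteristic
functions of points.) In the same way we identify
\begin{equation}\label{ident}
Z(Q_{ab})/tZ(Q_{ab})=e_aKe_b,
\end{equation}
where $Z(\varnothing):=0$. For $a=b$, the function $1$ corresponds to
$e_a$.

Let $D'$ be obtained from $D$ by surgery on the cap and cup with ends
$i,k$. For $\varphi\in Z(D)$, define a function $\sur(\varphi)$ on
$\Ori(D')$. It is zero outside $\Ori(D)\cap\Ori(D')$. On this intersection,
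where $x_i=x_k=x_i'=x_k'$, it is $2x_i\varphi$ if the cap and cup lie on
the same component of $D$, and $\varphi$ otherwise.

\begin{Lemma}\label{surgery}
The map $\sur$ takes $Z(D)$ to $Z(D')$, and its reduction modulo $t$ is
given by the rules {\rm(\ref{rules})}.
\end{Lemma}

\begin{proof}
We may assume that $\Ori(D)\neq\varnothing$. There are three cases.

Suppose the cap and cup lie on different components, at least one of them a
circle. These merge, and $\sur$ is restriction to
$\Ori(D')\subseteq\Ori(D)$. It identifies the coordinates of the two
circles, or sets the coordinate of the circle equal to the value $\pm t$ of
the line. Modulo $t$ this is the first row of (\ref{rules}).

Suppose they lie on the same component. Then $\Ori(D)\subseteq\Ori(D')$,
and the component splits into two, passing through $i$ and $k$
respectively. Here $\sur$ is multiplication of polynomials by $x_i+x_k$,
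since this function equals $2x_i$ on $\Ori(D)$ and vanishes on the rest of
$\Ori(D')$. Modulo $t$ we get the three splitting rules.

Finally suppose they lie on two different lines. All rays are labelled
$\up$, so every line runs from the bottom of the diagram to the top. As the
cap and cup can be connected without crossings, our two lines start at
consecutive rays of $\underline a$. They therefore have opposite values. So
$\Ori(D)\cap\Ori(D')=\varnothing$ and $\sur=0$, which is the last rule.
\end{proof}

\phantomsubsection{The deformed product}
Take $f\in Z(Q_{ab})$ and $g\in Z(Q_{bc})$. Applying the $r$ maps $\sur$ to
the function $(\mu,\nu)\mapsto f(\mu)g(\nu)$ gives an element
$f*g\in Z(Q_{ac})$. By Lemma~\ref{surgery}, the operation $*$ reduces under
(\ref{ident}) to multiplication in $K_\Ga$. By construction,
$$
f*g=\kappa_{abc}\,fg,\qquad\text{where}\quad
\kappa_{abc}(\mu)=(2t)^{s^+_{abc}}(-2t)^{s^-_{abc}}
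\quad\text{for }\mu\in Q_a\cap Q_b\cap Q_c.
$$
Here $s^\pm_{abc}$ counts the surgeries that split a component of value
$\pm t$ when both number lines carry the weight $\mu$.

\begin{Theorem}\label{diagram}
There is an arc order $R$ and an algebra isomorphism
$K_\Ga\cong\overline R$ sending each $e_a$ to $e_a$.
\end{Theorem}

\begin{proof}
Fix $\mu\in\Ga$, and consider weights $a,b,c$ whose cubes contain $\mu$.
Let $r^\pm$ be the number of vertices of sign $\pm1$ labelled $\down$ in
$\mu$. This is also the number of cups of value $\pm t$ in
$\underline b\mu$. Let $n^\pm_{ab}$ be the number of circles of value
$\pm t$ in $\underline a\mu\overline b$, so $n_{aa}^\pm=r^\pm$. Since
$(\mu,\mu)$ orients every intermediate diagram, the third case in the proof
of Lemma~\ref{surgery} does not arise. Thus each of the $r^\pm$ surgeries
of value $\pm t$ either splits off a circle of that value or removes one by
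merging. It follows that
$$
2s^\pm_{abc}=r^\pm+n^\pm_{ac}-n^\pm_{ab}-n^\pm_{bc}.
$$
We may use $\mu$ itself as an index, as $\mu\in Q_\mu$. The formula gives
$$
s^\pm_{ab\mu}+s^\pm_{bc\mu}=s^\pm_{abc}+s^\pm_{ac\mu},\qquad
s^\pm_{aa\mu}=0,\qquad s^+_{aba}+s^-_{aba}=d(a,b).
$$

Define $w_{ab}:Q_{ab}\to\KK^\times$ by $w_{ab}(\mu):=\kappa_{ab\mu}(\mu)$,
and set $R_{ab}:=w_{ab}Z(Q_{ab})$. The first of the three identities shows
that $(w_{ab}f)(w_{bc}g)=w_{ac}(f*g)$. So $R_{ab}R_{bc}\subseteq R_{ac}$,
and $f\mapsto w_{ab}f$ induces an isomorphism $K_\Ga\cong\overline R$. The
second shows that $w_{aa}=1$, giving (A1) and the statement about $e_a$.
The third shows that $w_{ab}w_{ba}=\kappa_{aba}$ has values
$\pm(2t)^{d(a,b)}$, giving (A2).
\end{proof}

\section{Deformation: the supergroup side}\label{ssuper}

In this section we construct an arc order from projective modules and
deduce Theorem~\ref{main}. Vertices are again indexed by all of $\Z$.

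\phantomsubsection{Two classical facts}
Write $\mg=\mg_{-1}\oplus\mg_0\oplus\mg_1$, where
$\mg_0=\mathfrak{gl}(m)\oplus\mathfrak{gl}(n)$ and $\mg_1$ (resp.\
$\mg_{-1}$) is the odd upper (resp.\ lower) triangular part. Then
$U(\mg_{\pm1})$ is an exterior algebra. Let $\omega_\pm$ span its top
degree, and let $\pm\beta$ be the weight of $\omega_\pm$.

The image of the Harish-Chandra homomorphism for $\mg$ consists of the
supersymmetric polynomials; see \cite{Se} or \cite[\S2.2]{CW}. All we need
is that for each $k\geq1$ there is an even central element $z_k\in U(\mg)$
which acts on any highest weight vector of weight $\nu$ by
\begin{equation}\label{hc}
\sum_{s\leq m}(\nu+\rho,\eps_s)^k-\sum_{s>m}(\nu+\rho,\eps_s)^k.
\end{equation}
The second fact is the calculation behind Kac's typicality criterion
\cite{Ka}, whose proof we recall. Both facts come from identities in
$U(\mg)$, so they remain true for weights with values in $\cO$.

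\begin{Lemma}\label{kac}
The element $\omega_+\omega_-$ acts on any highest weight vector of weight
$\nu$ by $h(\nu)$, where $h$ is a polynomial divisible by
$\prod_{p\leq m<q}(\nu+\rho,\eps_p-\eps_q)$.
\end{Lemma}

\begin{proof}
This element commutes with $\mg_0$, so it is congruent modulo $U(\mg)\mg_1$
to a central element of $U(\mg_0)$. Hence it acts by a polynomial $h(\nu)$
which is $S_m\times S_n$-invariant as a function of $\nu+\rho$. It now
suffices to show, for $m,n\geq1$, that $h(\nu)=0$ whenever
$(\nu+\rho,\eps_m-\eps_{m+1})=0$. For such $\nu\in\mh^*$, let $v$ be the
highest weight generator of the Verma module. The matrix unit $e_{m+1,m}$
sends $v$ to another highest weight vector. The submodule generated by that
vector contains $\omega_+\omega_-v$ and has zero $\nu$-weight space. So
$h(\nu)=0$.
\end{proof}

\phantomsubsection{The deformed category}
Put $\theta:=\eps_1+\cdots+\eps_m$, which is a character of $\mg_0$. Let
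$\tF$ be the category of $\mg\otimes\cO$-supermodules
$M=\bigoplus_{\nu\in X(T)}M_\nu$, finitely generated over $\cO$, such that
$M_\nu$ has parity $\bar\nu$ and $\mh$ acts on it by $\nu+t\theta$.
Morphisms are even, and are denoted simply by $\Hom$. This is an abelian
category, and $\sF$ is its subcategory of objects killed by $t$.

For $\la\in\La$, let $E(\la)$ be the irreducible $\mg_0$-module of highest
weight $\la$, placed in parity $\bar\la$. The {\em deformed Kac module} is
$$
\tV(\la):=U(\mg)\otimes_{U(\mg_0\oplus\mg_1)}(E(\la)\otimes\cO_{t\theta}),
$$
where $\mg_1$ acts as zero and $\cO_{t\theta}$ is $\cO$ with $\mg_0$ acting
by $t\theta$. It is free over $\cO$ and generated by a highest weight
vector $v_\la$, and $\tV(\la)/t\tV(\la)=\cV(\la)$. By (\ref{hc}), $z_k$
acts on it by
\begin{equation}\label{zk}
\sum_{i\in A(\la)}(i+t)^k-\sum_{i\in B(\la)}i^k.
\end{equation}

Let $\chi_\la:\Z\to\{0,\pm1\}$ be the characteristic function of $A(\la)$
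minus that of $B(\la)$. Two weights lie in the same block exactly when they
have the same $\chi_\la$. Modulo $t$, the scalar (\ref{zk}) is
$\sum_i\chi_\la(i)i^k$, and also $\sum_i\chi_\la(i)=m-n$. By the
Vandermonde determinant, the scalars by which the $z_k$ act on $\cL(\la)$
thus determine its block, and conversely. For $M\in\tF$, decompose each
finite dimensional module $M/t^NM$ into generalised eigenspaces for the
$z_k$ and pass to the limit over $N$. This gives a functorial decomposition
$M=\bigoplus_\Ga\pr_\Ga M$, in which the composition factors of
$\pr_\Ga M$ modulo $t$ are of the form $\cL(\la)$ with $\la\in\Ga$.

\begin{Lemma}\label{centre}
Let $X$ be a finite subset of a block $\Ga$, and let $i$ be a vertex not
labelled $\cross$ or $\nought$. Some even central element of
$U(\mg)\otimes\cO$ acts on $\tV(\mu)$ by $x_i(\mu)$ for all $\mu\in X$.
\end{Lemma}

\begin{proof}
Let $J$ consist of $i$ and all vertices labelled $\down$ in some
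$\mu\in X$. The function $\xi_j:=(t+\sigma_jx_j)/2$ equals $t$ if $j$ is
labelled $\down$ and $0$ otherwise. So for $\mu\in X$, the scalar
(\ref{zk}) is
$$
c_k+\sum_{j\in J}\frac{(j+t)^k-j^k}{t}\,\xi_j(\mu),
$$
where $c_k\in\cO$ depends only on $\Ga$ and $k$. For $1\leq k\leq|J|$, the
matrix of coefficients reduces modulo $t$ to $(kj^{k-1})$. It is therefore
invertible over $\cO$, and we can solve for $\xi_i$.
\end{proof}

\phantomsubsection{Projective modules}
By a {\em Kac flag} we mean a filtration whose sections are deformed Kac
modules.

\begin{Lemma}\label{proj}
For each $\la\in\La$, there is a projective object $\tP(\la)$ of $\tF$ with
a Kac flag whose sections are the $\tV(\mu)$ for $\mu\in Q_\la$, each
occurring once, with $\tV(\la)$ at the top.
\end{Lemma}

\begin{proof}
Let $\Ga$ be the block of $\la$. Suppose first that its defect is zero, so
that $\Ga=\{\la\}$, and let $M=\pr_\Ga M$. All composition factors of
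$M/tM$ are $\cL(\la)$, so by Nakayama's lemma $M_{\la+\alpha}=0$ for every
positive root $\alpha$. Thus any non-zero $w\in M_\la$ is a highest weight
vector. After the action of $\mg_0$ is twisted by $-t\theta$, the vector
$w$ generates over $\F$ a highest weight $\mg_0$-module with finitely many
weights, that is, a copy of $E(\la)$. So $v_\la\mapsto w$ extends to a
homomorphism $\tV(\la)\to M$. This shows that $\Hom(\tV(\la),?)$ is the
exact functor $M\mapsto(\pr_\Ga M)_\la$, and we take $\tP(\la):=\tV(\la)$.

In general we use induction on the defect, and then on the number of
$\cross$'s and $\nought$'s to the right of the rightmost $\down$. Let $i$
be the position of that $\down$. Define a weight $\la'$, differing from
$\la$ only at the vertices $i,i+1$, and a module $W$ by the first three
columns of the following table.
$$
\begin{array}{c|c|c|l}
\la&\la'&W&\text{effect on sections}\\\hline
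\down\,\up&\cross\,\nought&V&
\cross\,\nought\mapsto\down\,\up\text{ (top) and }\up\,\down
\text{ (bottom)}\\
\down\,\cross&\cross\,\down&V&
\cross\,\down\mapsto\down\,\cross,\quad\cross\,\up\mapsto\up\,\cross\\
\down\,\nought&\nought\,\down&V^*&
\nought\,\down\mapsto\down\,\nought,\quad\nought\,\up\mapsto\up\,\nought
\end{array}
$$
By induction we have $\tP(\la')$, and we set
$\tP(\la):=\pr_\Ga(\tP(\la')\otimes W)$. It is projective because
$?\otimes W$ has the exact right adjoint $?\otimes W^*$.

By the tensor identity and Pieri's rule, $\tV(\mu)\otimes V$ has a Kac flag
with one section for each dominant weight $\mu+\eps_s$, those with $s>m$
lying above those with $s\leq m$. Adding $\eps_s$ moves an element of
$A(\mu)$ from some $j$ to $j+1$ if $s\leq m$, and moves an element of
$B(\mu)$ from some $j+1$ to $j$ if $s>m$. Either move lowers $\chi_\mu(j)$
by one and raises $\chi_\mu(j+1)$ by one. For $\tV(\mu)\otimes V^*$ the
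sections are given by the reverse moves. Hence, for $\mu$ in the block of
$\la'$, the functor $\pr_\Ga$ retains exactly the sections of
$\tV(\mu)\otimes W$ with $j=i$. These are listed in the last column.

Finally, $\underline\la$ is obtained from $\underline{\la'}$ by inserting
the cup $(i,i+1)$ in the first row, and by moving the end of a cup from
$i+1$ to $i$ in the other two. So the last column turns $Q_{\la'}$ into
$Q_\la$, with $\la$ at the top.
\end{proof}

Now fix a block $\Ga$ of defect $r$. By Lemma~\ref{centre}, the modules
$\tV(\mu)_\KK:=\tV(\mu)\otimes_\cO\KK$ for $\mu\in\Ga$ have distinct
central characters. Being highest weight modules, they have endomorphism
algebra $\KK$. So for each $a\in\Ga$ we can fix an isomorphism
\begin{equation}\label{generic}
\tP(a)\otimes_\cO\KK\cong\bigoplus_{\mu\in Q_a}\tV(\mu)_\KK,
\end{equation}
and a homomorphism $\tP(a)\to\tP(b)$ is then given by one scalar for each
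$\mu\in Q_{ab}$. In this way
$$
R_{ab}:=\Hom(\tP(a),\tP(b))
$$
becomes a module of functions $Q_{ab}\to\KK$. For $f\in R_{ab}$ and
$g\in R_{bc}$, the pointwise product $fg$ is the composite
$g\circ f\in R_{ac}$.

Let $\pi:\tP(a)\twoheadrightarrow\tV(a)$ be the map from Lemma~\ref{proj},
with kernel $N(a)$. This kernel lies in the sum of the summands in
(\ref{generic}) with $\mu\neq a$, and $\pi\circ\varphi=\varphi(a)\pi$ for
$\varphi\in R_{aa}$. Lifting the surjections $\tP(c)\to\tV(c)$ along the
Kac flag of $N(a)$ gives a surjection
\begin{equation}\label{kernel}
\bigoplus_{c\in Q_a\setminus\{a\}}\tP(c)\twoheadrightarrow N(a).
\end{equation}

\phantomsubsection{Verification of the axioms}
The centre provides enough endomorphisms, and Kac's calculation shows that
there are no more.

\begin{Lemma}\label{endo}
We have $R_{aa}=Z(Q_a)$ for each $a\in\Ga$.
\end{Lemma}

\begin{proof}
Put $Z:=Z(Q_a)$, with coordinates $y_1,\dots,y_r$. By Lemma~\ref{centre},
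$Z\subseteq R_{aa}\subseteq Z[t^{-1}]$. If $R_{aa}\neq Z$, then the ideal
$Z\cap tR_{aa}$ of $Z$ properly contains $tZ$. Every non-zero ideal of
$Z/tZ=\F[y_1,\dots,y_r]/(y_s^2)$ contains $y_1\cdots y_r$, so we get
$\prod_s(y_s+y_s(a))\in tR_{aa}$. This product is $\pm(2t)^r$ at $a$ and
zero elsewhere. Hence $R_{aa}$ contains the function $\varphi$ which is
$t^{r-1}$ at $a$ and zero elsewhere.

Choose $w\in\tP(a)_a$ with $\pi(w)=v_a$. Since $\mg_1w\subseteq N(a)$ and
$\varphi$ kills $N(a)$, the vector $\varphi(w)$ is killed by $\mg_1$. Now
$\tP(a)$ is projective, so it is a summand of the object
$U(\mg)\otimes_{U(\mg_0)}\tP(a)$ of $\tF$, which is free over the exterior
algebra $U(\mg_1)$ by the PBW theorem. In a free $U(\mg_1)$-module, hence
in any summand of one, every vector killed by $\mg_1$ lies in the image of
$\omega_+$. So $\varphi(w)=\omega_+w'$ for some $w'\in\tP(a)_{a-\beta}$.
As $\tV(a)_{a-\beta}=\cO\omega_-v_a$, Lemma~\ref{kac} gives
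$$
t^{r-1}v_a=\pi(\varphi(w))=\omega_+\pi(w')\in\cO\omega_+\omega_-v_a
\subseteq\prod_{i\in A(a),\,j\in B(a)}(i+t-j)\,\cO v_a.
$$
Exactly $r$ factors in this product have $i=j$. So
$t^{r-1}v_a\in t^r\cO v_a$, a contradiction.
\end{proof}

\begin{Theorem}\label{super}
The family $R=(R_{ab})_{a,b\in\Ga}$ is an arc order. Moreover,
$\tP(a)/t\tP(a)\cong\cP(a)$, and reduction modulo $t$ gives an algebra
isomorphism
$$
\overline R\cong\bigoplus_{a,b\in\Ga}\Hom_G(\cP(a),\cP(b)),
$$
where the product on the right is $fg=g\circ f$.
\end{Theorem}

\begin{proof}
Lemma~\ref{endo} gives (A1). By Corollary~\ref{nbrs}(i), it suffices to
check (A2) for $b=a^C$. Using (\ref{indep}), take $\mu\in Q_a$ lying in
$H_C$ and in no other $H_D$. As $\mu\geq a^C>a$, some $x_i$ takes different
values at $\mu$ and $a$. Then $\varphi:=x_i-x_i(a)\in R_{aa}$ satisfies
$\varphi(a)=0$ and $\varphi(\mu)=\pm2t$. Its image lies in $N(a)$, so by
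projectivity it factors through (\ref{kernel}). Thus
$$
\varphi=\sum_{c\in Q_a\setminus\{a\}}f_cg_c
\qquad\text{with }f_c\in R_{ac},\ g_c\in R_{ca}.
$$
Evaluate this at $\mu$. The terms with $d(a,c)\geq2$ lie in $t^2\cO$, by
(A1) and Lemma~\ref{support}. If $d(a,c)=1$ then, since $c>a$, we have
$c=a^D$ for some cup $D$, and the term vanishes at $\mu$ unless $D=C$. As
$\varphi(\mu)\notin t^2\cO$, we conclude that $(f_bg_b)(\mu)\notin t^2\cO$.
This proves (A2).

If $M\in\tF$ is free over $\cO$, then projectivity gives
\begin{equation}\label{reduce}
\Hom(\tP(a),M)/t\Hom(\tP(a),M)\cong\Hom_G(\tP(a)/t\tP(a),M/tM).
\end{equation}
The module $\tP(a)/t\tP(a)$ is projective in $\sF$ and maps onto $\cL(a)$.
By (\ref{reduce}), its endomorphism algebra is the local ring
$Z(Q_a)/tZ(Q_a)$. So it is $\cP(a)$, and (\ref{reduce}) with $M=\tP(b)$
gives the last assertion.
\end{proof}

\phantomsubsection{Proof of the main theorem}
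There are no non-zero homomorphisms between projectives from different
blocks. So Theorems~\ref{unique}, \ref{diagram} and \ref{super}, applied to
every block, give an algebra isomorphism
$$
K\cong\bigoplus_{a,b\in\La}\Hom_G(\cP(a),\cP(b))
$$
under which $e_a$ is the identity of $\cP(a)$. Hence
$$
\mathbb E:=\bigoplus_{a\in\La}\Hom_G(\cP(a),?)
$$
is an exact functor from $\sF$ to finite dimensional left $K$-modules. It
sends $\cP(\la)$ to $Ke_\la=P(\la)$ and is fully faithful on these
projectives. In both categories, every object is the cokernel of a map
between finite direct sums of them. So $\mathbb E$ is an equivalence, and
passing to heads gives $\mathbb E\cL(\la)\cong L(\la)$.

It remains to treat the Kac modules. Reducing (\ref{kernel}) modulo $t$ and
applying $\mathbb E$ gives an exact sequence
$$
\bigoplus_{c\in Q_\la\setminus\{\la\}}P(c)\to P(\la)\to
\mathbb E\cV(\la)\to0.
$$
Each $c$ here is greater than $\la$, so $\la\notin Q_c$, and $e_cV(\la)=0$
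by (\ref{cell}). Therefore the surjection $P(\la)\to V(\la)$ factors
through $\mathbb E\cV(\la)$. By (\ref{reduce}), the dimension of
$e_a\mathbb E\cV(\la)$ is the rank of $\Hom(\tP(a),\tV(\la))$. By
(\ref{generic}), this is $1$ if $\la\in Q_a$ and $0$ otherwise. Comparing
with (\ref{cell}), we see that the surjection $\mathbb E\cV(\la)\to V(\la)$
is an isomorphism. This completes the proof of Theorem~\ref{main}.\qed

\section*{Index of notation}

{\small
\noindent
\begin{tabular}{@{}llr@{}}
$\sF$, $\La$, $K$&Category of $G$-modules, weights, diagram algebra&\S1\\
$\cL(\la),\cV(\la),\cP(\la)$&Irreducible, Kac and projective
$G$-modules&\S1\\
$L(\la),V(\la),P(\la)$&Irreducible, cell and projective $K$-modules&\S1\\
$Q_a$, $Q_{ab}$&Orientations of $\underline a$ and of
$\underline a\overline b$&\S1\\
$x_i$, $Z(X)$&Coordinate functions, the algebra they
generate&\S\ref{scomb}\\
$d(a,b)$&Codimension of $Q_{ab}$ in $Q_a$&\S\ref{scomb}\\
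$a^C$, $H_C$&Neighbour of $a$, the set $Q_a\cap Q_{a^C}$&\S\ref{scomb}\\
$R$, $\overline R$&Arc order and its reduction&\S\ref{sorders}\\
$\tF$, $\tV(\la)$, $\tP(\la)$&Deformed category, Kac modules,
projectives&\S\ref{ssuper}
\end{tabular}}

\end{document}
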